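# Tight competitive ratios for online matching with degree information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aamand, Chen and Indyk proved that MinPredictedDegree (MPD) is the optimal online matching algorithm on bipartite Chung–Lu–Vu random graphs. They left its competitive ratio open and conjectured that Erdős–Rényi graphs are the worst case. We determine the asymptotic ratio. In the symmetric model the conjecture is true, and the ratio is $0.8370\ldots$. In the general model the conjecture is false, and the ratio is exactly $3/4$. More generally, $3/4$ is the optimal ratio for random bipartite graphs with arbitrary independent edges of vanishing probabilities.

## 1. Introduction

An *instance* is a known matrix $(p_{ij})\in[0,1]^{n\times m}$. Offline vertex $i\in[n]$ and online vertex $j\in[m]$ are adjacent with probability $p_{ij}$, independently over all pairs. The online vertices arrive in the order $1,\dots,m$. Each reveals its edges and is irrevocably matched or dropped. We write $\mathrm{OPT}$ for the expected size of a maximum matching.

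In the **CLV-B model**, $p_{ij}=p_iq_j$ with $p_i,q_j\in[0,1]$ and $p_1\le\dots\le p_n$. The model is **symmetric** if every $q_j=1$. The algorithm MPD matches each arrival to its free neighbour of smallest index, and hence of smallest expected degree. We also write $\mathrm{MPD}$ for the expected size of its matching. The letter $C$ denotes absolute constants that may change from line to line.

### Previous results

Aamand, Chen and Indyk [1] proved that MPD stochastically dominates every online algorithm in the CLV-B model. They stated the ratio $0.7299$ for the symmetric model and obtained $0.831$ for Erdős–Rényi graphs with arbitrary side sizes. They conjectured that Erdős–Rényi graphs are the worst CLV-B instances.

By dominance, MPD inherits every guarantee for a more general arrival model. The best such guarantees that I know of are the following.

* **Symmetric model:** $1-e^{1-e}-O(m^{-1/2})$, where $1-e^{1-e}\approx0.8206$. This is the theorem of Dütting, Feldman and Molina [2] for known i.i.d. arrivals. It is optimal for such arrivals [3], so this route cannot give more.
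* **General model:** $0.69$, by Chen, Huang and Sun [4], for independent non-identical arrivals. This improved the $0.666$ of Tang, Wu and Wu [5]. The paper [5] also gives an upper bound of $3/4$ in that larger model, where the edges of one arrival may be correlated.

For the Erdős–Rényi graph $G(m,m,D/m)$, put
$$\zeta_D=\ln(2-e^{-D}),\qquad z_D=\frac{\zeta_D}{D},\qquad M_D=2-\frac{\gamma+\gamma'+\gamma\gamma'}{D},$$
where $\gamma$ is the smallest root of $\gamma=D\exp(-De^{-\gamma})$ and $\gamma'=De^{-\gamma}$. As $m\to\infty$, we have $\mathrm{MPD}/m\to1-z_D$ by Mastin and Jaillet [6], and $\mathrm{OPT}/m\to M_D$ by Bordenave, Lelarge and Salez [7, Theorem 3]; see also [8]. Define
$$\rho=\inf_{D>0}\frac{1-z_D}{M_D}.$$
Mastin and Jaillet computed $\rho\approx0.8370875$, attained at $D\approx3.1685$.

### New results

**Theorem 1.** Every symmetric CLV-B instance satisfies
$$\mathrm{MPD}\ge(\rho-Cm^{-1/2})\,\mathrm{OPT}.$$
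The constant $\rho$ is best possible.

**Theorem 2.** Every CLV-B instance satisfies
$$\mathrm{MPD}\ge\tfrac34\mathrm{OPT}-C\cdot\mathrm{OPT}^{4/5}.$$
There are CLV-B instances with $\mathrm{OPT}\to\infty$ and $\max p_{ij}\to0$ on which every online algorithm obtains at most $(\frac34+o(1))\mathrm{OPT}$ in expectation.

**Theorem 3.** For every matrix $(p_{ij})$ with entries at most $\varepsilon$, some online algorithm obtains at least $(\frac34-C\sqrt\varepsilon)\,\mathrm{OPT}$ in expectation. By Theorem 2, the constant $3/4$ is best possible.

| Model | Stated in [1] | Best previous guarantee | This paper (tight) |
|---|---|---|---|
| Symmetric CLV-B | 0.7299 | 0.8206 | $\rho=0.8370\ldots$ |
| General CLV-B | – | 0.69 | $3/4$ |
| Independent edges, $\max p_{ij}\to0$ | – | 0.69 | $3/4$ |

The ratios are asymptotic, with error terms uniform over all instances. The algorithm in Theorem 3 comes from a fixed-point theorem and is not claimed to be efficient. The proof of Theorem 1 uses finitely many evaluations of elementary functions, all listed in Section 6.

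## 2. Dominance

We first give a short proof of a pathwise extension of the dominance theorem of [1].

**Lemma 4.** Suppose $p_{1j}\le\dots\le p_{nj}$ for every $j$. A run of MPD can be coupled with a run of any online algorithm so that MPD's matching is at least as large at all times.

*Proof.* Let $a_1<\dots<a_s$ be the free offline vertices of MPD, and $b_1<\dots<b_t$ those of the other algorithm. We maintain the invariant that $s\le t$ and $a_k\ge b_k$ for $k\le s$.

Couple the next arrival so that, independently for each $k\le s$, an edge to $b_k$ in the second run implies an edge to $a_k$ in the first. If the other algorithm takes $b_k$ with $k\le s$, then MPD takes some $a_l$ with $l\le k$, and the invariant survives. Otherwise $b_1,\dots,b_s$ are unchanged, and deleting any $a_l$ preserves the invariant. ∎

## 3. An upper bound on the offline optimum

Let $h(y)=1-y+y\ln y$. This function is convex and nonnegative, and
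$$1-e^{-r}\le h(y)+yr\qquad(r\ge0,\ y>0).\tag{1}$$
For exchangeable graphs, a bound of the following shape comes from the limit formula of [7], as observed in [2]. We prove it for arbitrary finite matrices by interpolation, in the spirit of [9].

**Lemma 5.** Suppose all $p_{ij}\le\varepsilon\le\frac12$, and let $y_i\in[\frac1{20},1]$ for $i\in[n]$. Then
$$\mathrm{OPT}\le(1+C\sqrt\varepsilon)\Big[\sum_j\big(1-e^{-\sum_ip_{ij}y_i}\big)+\sum_ih(y_i)\Big].$$

*Proof.* Put $w_{ij}=-\ln(1-p_{ij})\le(1+\varepsilon)p_{ij}$, and set
$$u_j=\sum_iw_{ij}y_i,\qquad r_{ij}=w_{ij}e^{-u_j},\qquad r_i=\sum_jr_{ij},\qquad c_j=1-(1+u_j)e^{-u_j}\ge0.$$
The quantity $B=\sum_j(1-e^{-u_j})+\sum_ih(y_i)$ is at most $1+\varepsilon$ times the bracket in the statement. The tangent to $1-e^{-u}$ at $u_j$ gives, for every $S\subseteq[n]$,
$$1-e^{-\sum_{i\in S}w_{ij}}\le c_j+\sum_{i\in S}r_{ij}.\tag{2}$$

For $t\in[0,1]$, form a graph $G_t$ from the random graph as follows. Keep each online vertex independently with probability $t$. Independently attach a new private leaf to each offline vertex $i$ with probability $1-e^{-(1-t)r_i}$. Let $\Phi(t)$ be the expected matching number of $G_t$, so that $\Phi(1)=\mathrm{OPT}$.

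Let $X$ be the set of offline vertices missed by some maximum matching of $G_t$. A new vertex increases the matching number exactly when it has a neighbour in $X$. An offline vertex with a private leaf is never in $X$. Differentiating in each of the independent probabilities therefore gives
$$\Phi'(t)=\sum_j\mathbb E\big[1-e^{-\sum_{i\in X}w_{ij}}\,\big|\,j\text{ absent}\big]-\sum_ir_i\Pr(i\in X).$$
Let $I_j$ indicate that $j$ is absent. By (2),
$$\Phi'(t)\le\sum_jc_j+\frac1{1-t}\sum_i\operatorname{Cov}\Big(\mathbf 1_{i\in X},\sum_jr_{ij}I_j\Big).$$
The $I_j$ are independent and $r_{ij}\le2\varepsilon$. So the $i$th covariance is at most $\sqrt{\Pr(i\notin X)\cdot2\varepsilon r_it(1-t)}$. Also,
$$\sum_i\Pr(i\notin X)\le\Phi(t),\qquad \sum_ir_i\le20\sum_iy_ir_i=20\sum_ju_je^{-u_j}\le20B.$$
With $\Phi^*=\max_t\Phi(t)$, Cauchy–Schwarz yields
$$\Phi'(t)\le\sum_jc_j+\sqrt{40\varepsilon B\Phi^*\,t/(1-t)}.$$
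By (1), $\Phi(0)+\sum_jc_j=\sum_i(1-e^{-r_i})+\sum_jc_j\le B$. Integrating gives $\Phi^*\le B+\frac\pi2\sqrt{40\varepsilon B\Phi^*}$. Hence $\Phi^*\le(1+C\sqrt\varepsilon)B$. ∎

## 4. The ratio 3/4

In proving Theorem 3 we may assume $\varepsilon\le1/16$.

A *plan* $\sigma$ assigns to each arrival $j$ a distribution $\sigma_j$ on linear orders $\prec$ of $[n]$. It defines deterministic numbers by $x_{i0}=1$ and
$$a_{ij}=p_{ij}\,\mathbb E_{\prec\sim\sigma_j}\prod_{k\prec i}(1-p_{kj}x_{k,j-1}),\qquad x_{ij}=x_{i,j-1}(1-a_{ij}),\qquad z_i=x_{im}.$$
These describe the rule "take the first free neighbour" as if offline vertices were free independently. We first show that every plan can be implemented with little loss, and then choose a good plan.

### 4.1 Implementing a plan

We discard vertices to preserve negative correlation. This is a known device in online rounding; see [10].

**Lemma 6.** For every plan, some online algorithm obtains at least $(1-8\sqrt\varepsilon)\sum_i(1-z_i)$ in expectation.

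*Proof.* The algorithm keeps a set $A$ of *active* unmatched vertices, initially $[n]$. At step $j$ it draws $\prec$ from $\sigma_j$, and calls the first active neighbour of $j$ the *candidate*. Given $A$, a vertex $i\in A$ is the candidate with probability
$$b_i=p_{ij}\,\mathbb E_\prec\prod_{k\prec i,\ k\in A}(1-p_{kj}).$$
Put $c_i=\min(a_{ij},b_i)$. A candidate $i$ is matched with probability $c_i/b_i$. Then each unmatched $i\in A$ independently stays active with probability $(1-a_{ij})/(1-c_i)$.

A set $S\subseteq A$ stays active with probability
$$\Big(1-\sum_{i\in S}c_i\Big)\prod_{i\in S}\frac{1-a_{ij}}{1-c_i}\le\prod_{i\in S}(1-a_{ij}),$$
with equality for singletons. By induction, after step $j$,
$$\Pr(i\in A)=x_{ij},\qquad\Pr(S\subseteq A)\le\prod_{i\in S}x_{ij}.\tag{3}$$

Fix a step $j$ and an order $\prec$. Write $p_i=p_{ij}$ and $x_i=x_{i,j-1}$, and let $I_i$ indicate that $i$ is active before the step. Put
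$$Q_i=\prod_{k\prec i}(1-p_kx_k),\qquad Q_i'=\prod_{k\prec i}(1-p_kI_k).$$
The expected gain at step $j$ is at least the average over $\prec$ of $\sum_ip_i\,\mathbb E[I_i\min(Q_i,Q'_i)]$.

Let $\lambda=1/(4\sqrt\varepsilon)\ge1$. For $p\le\varepsilon$,
$$(1-p)^{-\lambda}-1\le\lambda p+5\lambda^2p^2\le(\lambda+\tfrac12)p.$$
Expanding the product below and using (3), we get
$$\mathbb E\big[I_i(Q_i')^{-\lambda}\big]\le\mathbb E\Big[I_i\prod_{k\prec i}\big(1+(\lambda+\tfrac12)p_kI_k\big)\Big]\le x_i\,e^{(\lambda+1/2)\sum_{k\prec i}p_kx_k}\le x_iQ_i^{-\lambda-1/2}.$$
Since $\min(1,s)\ge1-s^{-\lambda}/\lambda$ for $s>0$, it follows that
$$\mathbb E[I_i\min(Q_i,Q_i')]\ge x_iQ_i-x_i\sqrt{Q_i}/\lambda.$$
Let $Q=\prod_k(1-p_kx_k)$. Telescoping, with the inequality $s\le2(1-\sqrt{1-s})$, gives
$$\sum_ip_ix_i\sqrt{Q_i}\le2(1-\sqrt Q)\le2(1-Q)=2\sum_ip_ix_iQ_i.$$
So the gain at step $j$ is at least $(1-2/\lambda)\sum_i(x_{i,j-1}-x_{ij})$. Sum over $j$. ∎

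### 4.2 Proof of Theorem 3

For a plan $\sigma$ and a vector $\pi\in[0,1]^n$, put
$$y_i=\sqrt{z_i},\qquad v_{ij}=\pi_i\max\{1,\ y_i/x_{i,j-1}\}.$$
We claim that some pair $(\sigma,\pi)$ has the following two properties.

* **(a)** Each $\sigma_j$ is supported on orders that list the vertices by nonincreasing $v_{ij}$.
* **(b)** $\pi_i=1$ if $z_i>\frac14$, and $\pi_i=0$ if $z_i<\frac14$.

Map $(\sigma,\pi)$ to the set of pairs $(\sigma',\pi')$ satisfying (a) and (b) for the values $v,z$ computed from $(\sigma,\pi)$. These sets are nonempty and convex. The values $v,z$ are continuous in $(\sigma,\pi)$, since $x_{ij}\ge(1-\varepsilon)^m>0$, so the correspondence has a closed graph. Kakutani's theorem gives the claimed pair. Fix it.

For $\theta\in[0,1)$, let $U_\theta=\{i:\pi_i>\theta\}$. We claim that for each $j$,
$$\sum_iv_{ij}(x_{i,j-1}-x_{ij})\ge\int_0^1\Big(1-e^{-\sum_{i\in U_\theta}p_{ij}y_i}\Big)d\theta.\tag{4}$$
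By (a), the left side equals $\mathbb E\max_iv_{ij}B_i$, where the $B_i$ are independent Bernoulli variables of means $p_{ij}x_{i,j-1}$.

Replace the terms $v_{ij}B_i$, one at a time, by $\pi_iB_i'$, where $B'_i$ is an independent Bernoulli variable of mean $p_{ij}y_i$. No replacement increases the expected maximum. Indeed, let $W\ge0$ be the maximum of the other terms, and let $\tau=\max\{1,y_i/x_{i,j-1}\}$. Then
$$x_{i,j-1}(\tau\pi_i-W)_+\ge\tau x_{i,j-1}(\pi_i-W)_+\ge y_i(\pi_i-W)_+.$$
Finally, $\mathbb E\max_i\pi_iB_i'=\int_0^1\big(1-\prod_{i\in U_\theta}(1-p_{ij}y_i)\big)d\theta$. This proves (4).

For each $i$, the function $\max\{1,y_i/x\}$ is nonincreasing in $x$, and $z_i=y_i^2$. Hence
$$\sum_jv_{ij}(x_{i,j-1}-x_{ij})\le\pi_i\int_{z_i}^1\max\{1,y_i/x\}\,dx=\pi_i\big(2(1-y_i)-h(y_i)\big).\tag{5}$$

By (b), $y_i\ge\frac12$ on $U_\theta$. Apply Lemma 5 to the graph with offline side $U_\theta$, add $1$ for each offline vertex outside $U_\theta$, and integrate over $\theta$. Using (4) and (5), we obtain
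$$\frac{\mathrm{OPT}}{1+C\sqrt\varepsilon}\le\sum_i\big[1-\pi_i+2\pi_i(1-y_i)\big]=\sum_i\min\{1,\ 2(1-\sqrt{z_i})\}\le\frac43\sum_i(1-z_i).$$
The equality uses (b). The last inequality is immediate for $z_i\le\frac14$. For $z_i\ge\frac14$ it follows from $1-z_i=(1-\sqrt{z_i})(1+\sqrt{z_i})$. Lemma 6 completes the proof. ∎

### 4.3 Proof of Theorem 2

**The guarantee.** An online algorithm can delete edges at random so that their probabilities become $\min(p_iq_j,\varepsilon)$. This affects only the block $\{i:p_i>\varepsilon\}\times\{j:q_j>\varepsilon\}$, in which all probabilities remain at least $\varepsilon^2$.

The thinned instance has expected optimum at least $\mathrm{OPT}-\varepsilon^{-2}$. To see this, expose the edges outside the block, make the block complete, and take a maximum matching. Its expected size is at least $\mathrm{OPT}$. Now rematch the endpoints of its block edges greedily, using the thinned random edges. The $l$th online vertex from the end has at least $l$ free partners. So the expected loss is at most $\sum_{l\ge1}(1-\varepsilon^2)^l\le\varepsilon^{-2}$.

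By Lemma 4 and Theorem 3, for small $\varepsilon$,
$$\mathrm{MPD}\ge(\tfrac34-C\sqrt\varepsilon)(\mathrm{OPT}-\varepsilon^{-2}).$$
Take $\varepsilon=\mathrm{OPT}^{-2/5}$. Bounded values of $\mathrm{OPT}$ are covered by enlarging $C$.

**The hard instance.** Take $2k$ offline vertices with $p_i=1$. First come $k$ early vertices with $q_j=k^{-1/2}$. Then come $k^2$ late vertices with $q_j=1-2^{-1/k^2}\le k^{-2}$. Each offline vertex independently has a late neighbour with probability $\frac12$.

An algorithm that matches $a\le k$ early vertices has conditional expected total at most $a+(2k-a)/2\le3k/2$.

The expected number of pairs of edges sharing a late vertex is at most $2$. So the late vertices have a matching, which we truncate to at most $k$ edges, of expected size $k-O(\sqrt k)$. At least $k$ offline vertices remain. Matching the early vertices to them greedily loses at most $\sqrt k$ in expectation, as above. Hence $\mathrm{OPT}\ge2k-O(\sqrt k)$. ∎

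## 5. The symmetric model

We use only the bounds $\frac34\le\rho\le0.8371$. They follow from [6]. The first also follows from Theorem 2, and the second is checked in Section 6.2.

Write $f_d(x)=1-e^{-dx}$ and $f=f_1$. The core of Theorem 1 is the following inequality, proved in Section 6.

**Proposition 7.** Let $1-\rho<z<1$, and let $d:[z,1]\to(0,1.82/z]$ be a nonincreasing step function. Put
$$G(y)=\int_z^1\frac{f_{d(x)}(y)}{f_{d(x)}(x)}\,dx.$$
Then $\rho\,(G(y)+h(y))\le1-z$ for some $y\in[\frac1{20},1]$.

*Proof of Theorem 1.* Tightness follows from the definition of $\rho$. For the guarantee, we may assume $m\ge24$ and, by continuity, $0<p_i<1$. Put $d_i=-m\ln(1-p_i)\ge mp_i$.

**Step 1: a lower bound on MPD.** We exchange the two sides, as in Karp, Vazirani and Vazirani [11]. MPD's matching is also obtained by letting $i=1,\dots,n$ in turn take its earliest free online neighbour. Indeed, both procedures select an edge $ij$ exactly when they select no $i'j$ with $i'<i$ and no $ij'$ with $j'<j$.

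Let $K_i$ be the number of free online vertices after $i$ such steps. Then $B_i=K_{i-1}-K_i$ is conditionally Bernoulli with mean $f_{d_i}(K_{i-1}/m)$.

Define $1=x_0>x_1>\dots>x_n>0$ by
$$\int_{x_i}^{x_{i-1}}\frac{dx}{f_{d_i}(x)}=\frac1m.$$
Put $s_i=m(x_{i-1}-x_i)$ and $a=\sum_is_i\le m$. Then $f_{d_i}(x_i)\le s_i\le f_{d_i}(x_{i-1})$.

Let $\Delta_i=(K_i-mx_i)_+$. We have $\Delta_i^2\le(\Delta_{i-1}+s_i-B_i)^2$. When $\Delta_{i-1}>0$, the conditional mean of $s_i-B_i$ is nonpositive. Hence $\mathbb E\Delta_n^2\le\sum_i(s_i+\mathbb EB_i)\le2m$, and
$$\mathrm{MPD}\ge a-\sqrt{2m}.\tag{6}$$

**Step 2: an upper bound on OPT.** Let $k$ be the largest index with $d_kx_k\le1.82$, or $k=0$ if there is none. Put $z=x_k$, and let $\mathrm{OPT}_k$ be the expected optimum using only the first $k$ offline vertices. For $i>k$ we have $s_i\ge1-e^{-1.82}>0.8371\ge\rho$. Therefore
$$a\ge m(1-z)+\rho(n-k),\qquad\mathrm{OPT}\le\mathrm{OPT}_k+n-k.\tag{7}$$

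We claim that $\rho\,\mathrm{OPT}_k\le m(1-z)+C\sqrt m$. This is clear if $k=0$ or $z\le1-\rho$. Otherwise $d_i\le1.82/z<12$ for $i\le k$, so $p_i\le12/m$.

Apply Proposition 7 with $d(x)=d_i$ between $x_i$ and $x_{i-1}$. Then $mG(y)=\sum_{i\le k}f_{d_i}(y)$. Lemma 5, with the sides exchanged and all coordinates equal to the resulting $y$, gives
$$\mathrm{OPT}_k\le(1+Cm^{-1/2})\,m\,(G(y)+h(y)).$$
This proves the claim. Together with (6) and (7), it gives $\mathrm{MPD}\ge\rho\,\mathrm{OPT}-C\sqrt m$.

**Step 3: the relative error.** If $\mathrm{MPD}\ge0.16m$, then $\mathrm{OPT}\ge0.16m$ and we are done. Otherwise, concavity gives
$$\mathbb EB_i\ge f_{d_i}(1)\,\mathbb EK_{i-1}/m\ge0.84f_{d_i}(1).$$
Here $f_{d_i}(1)$ is the probability that $i$ is not isolated. Hence $\mathrm{MPD}\ge0.84\,\mathrm{OPT}$. ∎

## 6. Proof of Proposition 7

We compare $G$ with the Erdős–Rényi instance that has the same final value $z$. For two suitably chosen points $y$, we show that $G(y)$ is at most its Erdős–Rényi value at one of them. Values of step functions at their jumps are ignored.

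### 6.1 A two-point comparison

For $I=[a,b]$ with $0<a<b$, put $c_I(r)=\int_Id\xi/f_r(\xi)$. Define the mean $\mu(I)$ by $f(\mu(I))\,c_I(1)=b-a$. Since $1/f$ is convex and decreasing, $\mu(I)\le(a+b)/2$.

**Lemma 8.**

1. If $r(\cdot)$ is a positive nonincreasing step function on $I$ and $w\ge0$, then
$$\int_I\frac{w(r(\xi))}{f_{r(\xi)}(\xi)}\,d\xi\le\max_rw(r)c_I(r),$$
where the maximum is over the values of $r(\cdot)$.
2. The product $f_r(\frac{a+b}2)\,c_I(r)$ is nonincreasing in $r$.
3. For $0<r\le1$, we have $f_r(\mu(I))\,c_I(r)\le f(\mu(I))\,c_I(1)$.
4. For $0\le t<1$, we have $\mu([a+t(b-a),b])\ge(1-t)\mu(I)+tb$.

*Proof.* (1) The function $\psi(r,\xi)=\partial_\xi\ln f_r(\xi)=r/(e^{r\xi}-1)$ decreases in $r$. Put
$$\lambda(\xi)=\exp\Big(-\int_a^\xi\psi(r(s),s)\,ds\Big).$$
For a value $r$ of the step function, the derivative of $\ln(\lambda f_r)$ has the sign of $r(\xi)-r$. So $\lambda f_r$ equals its maximum $\Lambda_r$ throughout the interval on which $r(\xi)=r$.

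Let $\nu_r$ be the integral of $1/f_r$ over that interval. Then $\int_I\lambda=\sum_r\Lambda_r\nu_r$, while $\int_I\lambda\le\Lambda_rc_I(r)$ for each $r$. Hence $\sum_r\nu_r/c_I(r)\le1$. The integral to be bounded is $\sum_rw(r)\nu_r$, so (1) follows.

(2) The function $u(\xi)=\partial_r\ln f_r(\xi)=\xi/(e^{r\xi}-1)$ is convex and decreasing. The quantity $-\partial_r\ln c_I(r)$ is the mean of $u$ under the density proportional to $1/f_r$. That density is decreasing, so its mean is at most $(a+b)/2$. Jensen's inequality gives $-\partial_r\ln c_I(r)\ge u(\frac{a+b}2)$, as required.

(3) and (4). Let $0<\alpha\le1$ and $\beta\ge0$. As a function of $1/f(\xi)$, the quantity $1/f(\alpha\xi+\beta)$ has slope
$$\frac{\alpha\sinh^2(\xi/2)}{\sinh^2((\alpha\xi+\beta)/2)}.$$
The logarithmic derivative of this slope in $\xi$ is at least $\coth(\xi/2)-\alpha\coth(\alpha\xi/2)$. This is nonnegative because $s\coth s$ increases. Since $1/f$ decreases in $\xi$, the dependence on $1/f(\xi)$ is concave. By Jensen's inequality,
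$$\frac1{b-a}\int_I\frac{d\xi}{f(\alpha\xi+\beta)}\le\frac1{f(\alpha\mu(I)+\beta)}.$$
Take $(\alpha,\beta)=(r,0)$ for (3), and $(\alpha,\beta)=(1-t,tb)$ for (4). ∎

Put $R_r=f_r/f$ for $r>0$, and $R_0(\xi)=\xi/f(\xi)$. The function $R_3(\xi)=1+e^{-\xi}+e^{-2\xi}$ is convex and decreasing. The function $R_0$ is convex and increasing.

**Lemma 9.** For $1\le r\le3$, $R_r$ is a nondecreasing concave function of $R_3$. For $0<r\le1$, it is a nondecreasing concave function of $R_0$.

*Proof.* Put $v=e^{-\xi}$ and $J_r(v)=\int_v^1(1-s)s^{r-2}ds$. Differentiation gives
$$\frac{dR_r}{dv}=\frac{r(r-1)J_r}{(1-v)^2}\quad(r>0),\qquad\frac{dR_0}{dv}=-\frac{J_0}{(1-v)^2}.$$
The ratio $J_r/J_{r'}$ is a weighted average of $s^{r-r'}$ over $[v,1]$. It is therefore monotone in $v$ in the same direction as $v^{r-r'}$.

For $1\le r\le3$, the slope $dR_r/dR_3=r(r-1)J_r/(6J_3)$ is thus nonnegative and nonincreasing in $v$, and $R_3$ increases with $v$. For $r\le1$, the slope $dR_r/dR_0=r(1-r)J_r/J_0$ is nonnegative and nondecreasing in $v$, and $R_0$ decreases with $v$. ∎

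For $D>0$, write $\zeta=\zeta_D$ and
$$\ell=\ln(1/z_D),\qquad\kappa=\frac{2(D-\ell)}{D-\zeta}.$$
Direct integration gives $c_{[\zeta,D]}(1)=D$. Hence $\mu([\zeta,D])=\ell$, and in particular $\kappa\ge1$.

**Lemma 10.** Let $0<\eta_1\le\zeta$ and $\eta_2\ge(\zeta+D)/2$. Suppose some $s>0$ satisfies
$$\max_{k=1,2}\big[R_3(\eta_k)+sR_0(\eta_k)\big]\le R_3(\zeta+\delta)+sR_0(\ell+\kappa\delta)\quad\text{for all }\delta\ge0.\tag{8}$$
Then for every nonincreasing step function $r:[\zeta,D]\to(0,3]$ there is $k\in\{1,2\}$ with
$$\frac1D\int_\zeta^D\frac{f_{r(\xi)}(\eta_k)}{f_{r(\xi)}(\xi)}\,d\xi\le f(\eta_k).$$

*Proof.* Choose $\delta\in[0,(D-\zeta)/2]$ so that $r\ge1$ on $I_+=[\zeta,\zeta+2\delta]$ and $r\le1$ on $I_-=[\zeta+2\delta,D]$. Put $\xi_+=\zeta+\delta$ and $\xi_-=\mu(I_-)$, with $\xi_-=D$ if $I_-$ is a point. By Lemma 8(4), $\xi_-\ge\ell+\kappa\delta$.

Since $\eta_1\le\xi_+\le\eta_2$, there is $\theta\in[0,1]$ such that
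$$w(r)=\theta R_r(\eta_1)+(1-\theta)R_r(\eta_2)$$
satisfies $w(3)=R_3(\xi_+)$. By (8), $w(0)\le R_0(\xi_-)$. Lemma 9 and Jensen's inequality now give
$$w(r)\le R_r(\xi_+)\quad(1\le r\le3),\qquad w(r)\le R_r(\xi_-)\quad(0<r\le1).$$
By Lemma 8(2) and (3), $w(r)c_{I_\pm}(r)\le c_{I_\pm}(1)$ in the respective ranges. Apply Lemma 8(1) on each nondegenerate interval to obtain
$$\int_\zeta^D\frac{w(r(\xi))}{f_{r(\xi)}(\xi)}\,d\xi\le c_{I_+}(1)+c_{I_-}(1)=D.$$
The left side is a convex combination of the two integrals in the statement, each divided by $f(\eta_k)$. So one of these quotients is at most $D$. ∎

### 6.2 Choosing the two points

Put $F_D(\eta)=f(\eta)+h(\eta/D)$. Call $\eta$ *good for $D$* if $\rho F_D(\eta)\le1-z_D$.

**Lemma 11.** For each $D\in[1.8,4.21]$ there are good points $\eta_1,\eta_2\in[0.293,D]$ satisfying the hypotheses of Lemma 10.

*Proof.* **Exact good points.** For $g>0$, put
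$$\alpha_g=\frac g{e^g-1},\qquad\beta_g=\alpha_g+g,\qquad D_g=\beta_ge^{\alpha_g}.$$
When $D=D_g$, the map $\gamma\mapsto De^{-\gamma}$ swaps $\alpha_g$ and $\beta_g$ and has a fixed point between them. These three points are zeros of $De^{-\gamma}+\ln(\gamma/D)$. There are no others, because the derivative $(1-D\gamma e^{-\gamma})/\gamma$ has at most two zeros.

So $\alpha_g$ is the root that defines $M_D$. Substitution gives $F_D(\alpha_g)=F_D(\beta_g)=M_D$. By the definition of $\rho$, both points are good for $D_g$.

At $g=2$ we get $(1-z_D)/M_D\approx0.787630/0.940917<0.8371$, which confirms $\rho\le0.8371$. We also use the following values.

| $g$ | $\alpha_g$ | $\beta_g$ | $D_g$ |
|---|---|---|---|
| 1.4 | 0.45824 | 1.85824 | 2.9384 |
| 2.1 | 0.29304 | 2.39304 | 3.2079 |
| 2.4 | 0.23945 | 2.63945 | 3.3535 |

**Convexity in $D$.** For fixed $\eta$, goodness means $\rho DF_D(\eta)-D+\zeta_D\le0$. The second derivative of the left side in $D$ is
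$$\frac1{D^2}\Big(\rho\eta-\frac{2D^2e^{-D}}{(2-e^{-D})^2}\Big).$$
The subtracted fraction is below $0.322$ for $D\ge1.8$, because $D^2e^{-D}\le4e^{-2}$. It is below $0.218$ for $D\ge3.2$, where it is decreasing.

Since $\rho\ge\frac34$, the left side is convex on $[1.8,\infty)$ when $\eta\ge0.458$, and on $[3.2,\infty)$ when $\eta\ge0.293$. In these ranges, a point that is good at both ends of an interval is good throughout it.

**The choice.** Take $\eta_1$ to be

* $\alpha_{1.4}$ for $D\in[1.8,D_{1.4}]$;
* $\alpha_g$ for $D\in[D_{1.4},D_{2.1}]$, where $g\in[1.4,2.1]$ is chosen by continuity so that $D_g=D$;
* $\alpha_{2.1}$ for $D\in[D_{2.1},4.21]$.

Take $\eta_2$ to be

* $1.4$ on $[1.8,2.1]$, then $1.6$ on $[2.1,2.5]$, then $\beta_{1.4}$ on $[2.5,D_{1.4}]$;
* $\beta_g$ with $D_g=D$ on $[D_{1.4},D_{2.4}]$, where $g\in[1.4,2.1]$ if $D\le D_{2.1}$ and $g\in[2.1,2.4]$ otherwise;
* $\beta_{2.4}$ on $[D_{2.4},3.7]$, then $2.8$ on $[3.7,4]$, then $2.9$ on $[4,4.21]$.

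At every endpoint, the chosen point is either an exact good point or appears in the next table. Lower bounds are rounded down and upper bounds are rounded up.

| $D$ | $(1-z_D)/0.8371\ge$ | $\eta$ | $F_D(\eta)\le$ | $\eta'$ | $F_D(\eta')\le$ |
|---|---|---|---|---|---|
| 1.8 | 0.7918 | $\alpha_{1.4}$ | 0.7648 | 1.4 | 0.7802 |
| 2.1 | 0.8362 | 1.4 | 0.8165 | 1.6 | 0.8291 |
| 2.5 | 0.8834 | 1.6 | 0.8725 | $\beta_{1.4}$ | 0.8803 |
| 3.7 | 0.9748 | $\beta_{2.4}$ | 0.9743 | 2.8 | 0.9716 |
| 4 | 0.9903 | 2.8 | 0.9896 | 2.9 | 0.9869 |
| 4.21 | 1.0000 | 2.9 | 0.9994 | $\alpha_{2.1}$ | 0.9990 |

So all chosen points are good, and they lie in $[0.293,D]$.

We have $0.6068<\zeta<\ln2<0.7$. This gives $\eta_1\le\zeta$, and it gives $\eta_2\ge(\zeta+D)/2$ for the constant choices of $\eta_2$. For $\eta_2=\beta_g$ and $D=D_g$ with $g\ge1.4$, the same inequality follows from $D\le1.59\beta_g$ and $\zeta\le0.38\beta_g$.

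**Condition (8).** The function $\zeta_D$ is concave and vanishes at $0$. So $z_D$ decreases and $\ell$ increases with $D$.

The inequality $\kappa\ge\frac54$ is equivalent to $3D-8\ln D+8\ln\zeta+5\zeta\ge0$. The left side increases for $D\ge8/3$ and exceeds $0.24$ at $D=2.9$. So $\kappa\ge\frac54$ for $D\ge2.9$.

In each row of the table below, we therefore have $\ell\ge\ell_0$, $\kappa\ge\kappa_0$, and $\eta_1,\eta_2\in[a,b]$. Define the convex functions
$$H(\eta)=R_3(\eta)+sR_0(\eta),\qquad K(\delta)=R_3(\ln2+\delta)+sR_0(\ell_0+\kappa_0\delta).$$
The left side of (8) is at most $H^*=\max\{H(a),H(b)\}$. The right side is at least $K(\delta)$.

| Range of $D$ | $[a,b]$ | $\ell_0$ | $\kappa_0$ | $s$ | $H^*\le$ | $\delta_0$ | $K(\delta_0)\ge$ | $K'(\delta_0)\approx$ |
|---|---|---|---|---|---|---|---|---|
| $[1.8,D_{1.4}]$ | [0.458, 1.86] | 1.087 | 1 | 0.9 | 3.1626 | 0.30 | 3.1716 | 0.0008 |
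| $[D_{1.4},D_{2.1}]$ | [0.293, 2.4] | 1.48 | 1.25 | 0.8 | 3.2255 | 0.20 | 3.2591 | 0.0178 |
| $[D_{2.1},3.7]$ | [0.293, 2.64] | 1.56 | 1.25 | 0.726 | 3.1404 | 0.24 | 3.1473 | 0.0035 |
| $[3.7,4]$ | [0.293, 2.8] | 1.69 | 1.25 | 0.678 | 3.0859 | 0.28 | 3.1105 | 0.0136 |
| $[4,4.21]$ | [0.293, 2.9] | 1.76 | 1.25 | 0.65 | 3.0529 | 0.30 | 3.0814 | 0.0128 |

In every row, $0<K'(\delta_0)<0.02$ and $\delta_0\le0.3$. The tangent at $\delta_0$ then shows that $K(\delta)\ge K(\delta_0)-0.006>H^*$ for all $\delta\ge0$. This proves (8). ∎

### 6.3 Conclusion of the proof

**Case $z\le0.337$.** We have $z_{1.8}>0.337$ and $z_{4.21}<0.1629\le1-\rho$. So $z=z_D$ for some $D\in[1.8,4.21]$.

Put $r(\xi)=d(\xi/D)/D$ on $[\zeta,D]$. This is nonincreasing, and $r\le1.82/\zeta<3$. By Lemmas 10 and 11 and the substitution $\xi=Dx$, some good point $\eta\in[0.293,D]$ satisfies $G(\eta/D)\le f(\eta)$. Then $y=\eta/D$ lies in $[\frac1{20},1]$, and
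$$\rho\,(G(y)+h(y))\le\rho F_D(\eta)\le1-z.$$

**Case $z\ge0.337$.** Take $y=(1+z)/2$. By Lemma 8(1) and (2),
$$G(y)\le\lim_{r\to0}f_r(y)\,c_{[z,1]}(r)=y\ln(1/z).$$
The function
$$z\mapsto\frac{1+z}2\ln\frac1z+h\Big(\frac{1+z}2\Big)-\frac{1-z}{0.8371}$$
is convex on $(0,1]$ and vanishes at $1$. At $z=0.337$ it is at most $0.7894-0.7920<0$. So it is nonpositive on $[0.337,1]$. This proves Proposition 7, and with it Theorem 1. ∎
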